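\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\wt}{\widetilde}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Rems}[Thm]{Remarks}
\newtheorem{Hyp}[Thm]{Hypothesis}

\begin{document}

\title{Where a default intensity comes from:\\ the conditional barrier approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every intensity model of a default time is a structural model, and that the firm value can be chosen almost freely. Let $\ff$ be any filtration and let $X$ be a continuous process which $\ff$ observes imperfectly, in the sense of a mild crossing hypothesis. Every stochastic intensity is then the intensity of a first passage time of $X$ at an $\ff$-predictable barrier, and this time is unique. Every Az\'ema supermartingale of a finite time is likewise that of a unique last passage time. No Markov property, independence or immersion is required. We deduce a construction of conditional densities with a given intensity, and sharp price bounds for defaultable claims when only the intensity or the survival process is known. We also prove a converse to the theorem of Barlow, Jeulin and Yor: in a Brownian filtration, a continuous survival process guarantees the semimartingale property after the default only if it belongs to an honest time.
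\end{abstract}

\section{Introduction}

In a structural model, a firm defaults when its value falls to a barrier. In a reduced-form model, one specifies the default intensity as a process adapted to a market filtration $\ff$. Duffie and Lando \cite{DL} showed that a model of the first kind can become a model of the second kind when the firm value is imperfectly observed; see also \cite{CJPY,JP}. We are concerned with the converse. The firm value, the market information and the intensity are all given, and we ask whether some barrier, known to the market, produces this intensity.

The question is tied to the after-default problem of El Karoui, Jeanblanc and Jiao \cite{EJJ}. They showed that, without immersion, neither the intensity nor the survival process $S_t=\Pb(\tau>t|\F_t)$ determines the conditional law of the default time $\tau$. One would therefore like to know which models are compatible with these data, what further ingredient selects one of them, and how different they can be.

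We prove that a firm value process $X$ is such an ingredient. Under a mild hypothesis on $X$, each intensity belongs to exactly one first passage time of $X$ at a predictable barrier (Theorem \ref{first}), and each survival process belongs to exactly one last passage time (Theorem \ref{last}). The before-default data and the dependence between the firm and the market can thus be specified separately. Suitable choices of $X$ give density models with a prescribed intensity, the models with extremal prices, and default times which are functionals of a given Brownian motion.

When $\ff$ is trivial, Theorem \ref{first} is Shiryaev's inverse first passage problem, which was brought to credit risk in \cite{HW,AZ}. Existence goes back to Anulova \cite{An}, and existence and uniqueness for Brownian motion and diffusions are found in \cite{CCCS,EJ,BEES}. Klump and Savov \cite{KS} prove existence for general processes, which may jump, and uniqueness for order-preserving Markov processes. In these works the target is a deterministic law. They can be applied path by path when $X$ is independent of $\ff$, but not when the market learns about $X$. Another way to calibrate a structural model is to change the clock of the firm value \cite{DP,VB}; here the firm value is left untouched.

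Random times with a given survival process have been built on extensions of the probability space by Jeanblanc and Song \cite{JS} and by Li and Rutkowski \cite{LR}. Theorem \ref{last} builds one from any prescribed source of randomness. When $X$ is constant in time, it is a representation of the type found by Bank and El Karoui \cite{BE}. When $X$ is moreover an independent uniform variable, it is a max-plus decomposition in the sense of \cite{EM}. To our knowledge, neither inverse problem has been solved for a general pair $(X,\ff)$.

The difficulty is that the barrier must be adapted. The compactness argument of \cite{An} selects a subsequence of approximate barriers. For random barriers this subsequence depends on the whole path of the market, so adaptedness is lost. We first prove uniqueness in an arbitrary filtration, by combining an idea of Loynes \cite{Lo} with Gronwall's lemma. We then take limits in law and return to the original space by the Yamada--Watanabe principle, in the form given by Gy\"ongy and Krylov \cite{GK}.

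Section 2 describes the data and the hypothesis on $X$. The two theorems are stated in Section 3, where uniqueness is proved, and the barriers are constructed in Section 4. Section 5 draws the consequences for densities, for prices and for the semimartingale property.

\section{The market information and the firm value}

Let $(\Omega,\mathcal A,\Pb)$ be a complete probability space and let $\ff=(\F_t)_{t\ge0}$ be a filtration satisfying the usual conditions. For a random time $\tau$, we write $\GG=(\G_t)_{t\geq0}$ for the smallest right-continuous filtration which contains $\ff$ and in which $\tau$ is a stopping time. We use the projection and d\'ebut theorems of \cite{DM} freely. When a test process $H$ is evaluated at a random time, we set $H_0=H_\infty=0$.

\begin{Def}
1) A \emph{cumulative intensity} is a finite, continuous, adapted, increasing process $\Lambda$ with $\Lambda_0=0$. A time $\tau$ with values in $(0,\infty]$ has cumulative intensity $\Lambda$ if $\ind_{\{\tau\le t\}}-\Lambda_{t\wedge\tau}$ is a $\GG$-martingale. A $\GG$-predictable process agrees on $(0,\tau]$ with an $\ff$-predictable one \cite{JY}, so this means that
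\begin{equation}\label{eqL}
\E[H_\tau]=\E\Big[\int_0^\tau H_t\,d\Lambda_t\Big]\quad\text{for every $\ff$-predictable }H\ge0.
\end{equation}
2) A \emph{survival process} is a c\`adl\`ag supermartingale $S$ with values in $[0,1]$ and $S_\infty=0$. We write $S_t=\E[A_\infty-A_t|\F_t]$, where $A$ is predictable and increasing and $A_0=0$. A time $\tau$ with values in $[0,\infty)$ has survival process $S$ if $\Pb(\tau>t|\F_t)=S_t$ for all $t$, that is, if
\begin{equation}\label{eqA}
\E[H_\tau]=\E\Big[\int_0^\infty H_t\,dA_t\Big]\quad\text{for every $\ff$-predictable }H\ge0.
\end{equation}
\end{Def}

The firm value is a real process $X$ with continuous paths. It is not assumed to be adapted, Markov or a semimartingale.

\begin{Def}\label{defpass}
A \emph{barrier} is an $\ff$-predictable process $b$ with values in $[-\infty,\infty]$. A time $\tau>0$ is the \emph{first passage time} of $X$ at $b$ if, a.s.,
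\[X_t>b_t\ \text{ for }0<t<\tau,\qquad X_\tau\le b_\tau\ \text{ if }\tau<\infty.\]
A time $\tau<\infty$ is the \emph{last passage time} of $X$ at $b$ if, a.s.,
\[X_t>b_t\ \text{ for }t>\tau,\qquad X_\tau\le b_\tau\ \text{ if }\tau>0.\]
\end{Def}

Our only assumption is that the market cannot draw a curve which $X$ touches without crossing it.

\begin{Hyp}\label{hyp} (\textbf{Crossing hypothesis.})
For all $0<s<t$ and every $\F_t\otimes\mathcal B([s,t])$-measurable function $f$ with values in $[-\infty,\infty]$ and upper semicontinuous (u.s.c.) paths,
\[\Pb\Big(\min_{s\le u\le t}(X_u-f_u)=0\Big)=0.\]
\end{Hyp}

This is a conditional counterpart of the assumptions (E1) and (E3) of \cite{KS}. Taking $f=-\infty$ except at one point, we see that
\begin{equation}\label{noatom}
\Pb(X_R=Y)=0\quad\text{for all $\F_t$-measurable variables $R\in(0,t]$ and $Y$.}
\end{equation}
In particular the conditional law of $X_t$ given $\F_t$ is non-atomic for $t>0$.

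\begin{Pro}\label{examples}
The crossing hypothesis holds in each of the following cases, where $Y$ is a continuous process and $B$ is a non-zero multiple of a Brownian motion.\\
1) $X=Y+\xi$, where the law of $\xi$ given $\F_t\vee\sigma(Y_u,u\le t)$ is non-atomic for each $t$.\\
2) $X=Y+B$, where $B$ is independent of $\F_\infty\vee\sigma(Y)$.\\
3) $Y$ is adapted and, for each $t$, the law of $(X_u-Y_u)_{u\le t}$ given $\F_t$ is a.s.\ absolutely continuous with respect to the law of $(B_u)_{u\le t}$.
\end{Pro}

\begin{proof}
In case 1), the minimum equals $\xi+\min_{[s,t]}(Y-f)$, and the second term is measurable for the conditioning $\sigma$-field. In case 2), it is the sum of $B_s$ and of a variable independent of $B_s$. In case 3), the function $f-Y$ is fixed once we condition on $\F_t$, and we apply 2) with a trivial filtration.
\end{proof}

\begin{Rems}
1) By Girsanov's theorem, case 3) covers the filtering models
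\begin{equation}\label{filter}
dX_t=a_t\,dt+\varrho\,dW_t+\sqrt{1-\varrho^2}\,dW'_t,\qquad dO_t=h_t\,dt+dW_t .
\end{equation}
Here $(W,W')$ is a planar Brownian motion, $|\varrho|<1$, $X_0$ is constant, $O_0=0$, the drifts are bounded non-anticipating functionals of $(X,O)$, and $\ff$ is generated by the observation $O$. One takes $Y=X_0+\varrho O$. By case 1), any continuous process satisfies the hypothesis after the addition of an arbitrarily small independent non-atomic variable.\\
2) Non-atomic marginals would not be enough for our purpose. Let $\ff$ be trivial and let $X_t=|t-\xi|$, with $\xi$ standard exponential. Suppose that a first passage time $\tau$ has intensity $1/2$. Since $b_\tau\ge0$, the barrier is non-negative almost everywhere. Hence $\tau\le\xi$, which is absurd.
\end{Rems}

\section{Two inverse problems for default times}

\subsection{Passage times with prescribed characteristics}

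\begin{Thm}\label{first}
Assume the crossing hypothesis. For every cumulative intensity $\Lambda$, there is a barrier at which $X$ has a first passage time $\tau$ with cumulative intensity $\Lambda$. The time $\tau$ is a.s.\ unique, and $\Pb(\tau=R<\infty)=0$ for every $\ff$-stopping time $R$.
\end{Thm}

\begin{Thm}\label{last}
Assume the crossing hypothesis. For every survival process $S$, there is a barrier at which $X$ has a last passage time $\tau$ with survival process $S$. The time $\tau$ is a.s.\ unique.
\end{Thm}

\begin{Rems}
1) If $X$ is a standard exponential variable independent of $\F_\infty$, Theorem \ref{first} gives the Cox construction \cite{La}, with $b=\Lambda$.\\
2) A finite time $\tau>0$ is the first passage time of $X\equiv\tau$ at $b_t=t$, and the last passage time of $X\equiv-\tau$ at $b_t=-t$. If $\tau$ satisfies the density hypothesis of \cite{EJJ}, recalled in Section \ref{secdens}, both processes satisfy the crossing hypothesis. Each theorem therefore produces all density models as $X$ varies.
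\end{Rems}

\subsection{Uniqueness and stability}

The next result holds in any filtration, with or without the usual conditions, and does not use the crossing hypothesis. We shall need this generality in the existence proof.

\begin{Pro}\label{unique}
1) Let $\tau,\tau'$ be first passage times of $X$ which satisfy \eqref{eqL} with $\Lambda$ and $\Lambda'$ respectively. Fix $T$ and set $\rho_c=T\wedge\inf\{t:\Lambda_t\ge c\}$. Then
\[\Pb(\tau\wedge\tau'\le\rho_c<\tau\vee\tau')\le e^c\,\E\Big[\int_0^T|d(\Lambda-\Lambda')_t|\Big].\]
In particular $\tau=\tau'$ a.s.\ if $\Lambda=\Lambda'$.\\
2) Two last passage times of $X$ which satisfy \eqref{eqA} with the same $A$ are a.s.\ equal.
\end{Pro}

\begin{proof}
Let $b,b'$ be the two barriers and let $K$ be the predictable set $\{b>b'\}$.

1) If $\tau<\tau'$, then $b'_\tau<X_\tau\le b_\tau$, so $\tau\in K$. If $\tau'\in K$, then $X_{\tau'}\le b'_{\tau'}<b_{\tau'}$, so $\tau\le\tau'$ and again $\tau\in K$. Hence
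\[\ind_{\{\tau\le\rho_c<\tau'\}}\le\ind_{\{\tau\in K,\,\tau\le\rho_c\}}-\ind_{\{\tau'\in K,\,\tau'\le\rho_c\}}.\]
Taking expectations and using \eqref{eqL}, we get
\[\Pb(\tau\le\rho_c<\tau')\le\E\Big[\int_0^{\rho_c}\ind_{\{\tau'\le t<\tau\}}d\Lambda_t\Big]+\E\Big[\int_0^T\ind_K\,|d(\Lambda-\Lambda')|\Big].\]
The same bound holds with $\tau$ and $\tau'$ exchanged and with $\{b'>b\}$ in place of $K$. Let $d(c)$ be the probability in the statement and $\varepsilon$ the expectation. Adding the two bounds and changing variables by $t=\rho_a$ gives $d(c)\le\varepsilon+\int_0^cd(a)\,da$. Gronwall's lemma gives the inequality. If $\varepsilon=0$, we let $c\to\infty$ and then let $T$ run through the rationals.

2) In the same way, $\tau>\tau'$ implies $\tau\in K$, and $\tau'\in K$ implies $\tau\ge\tau'$ and $\tau\in K$. Thus, for $t\ge0$,
\[\ind_{\{\tau'\le t<\tau\}}\le\ind_{\{\tau\in K,\,\tau>t\}}-\ind_{\{\tau'\in K,\,\tau'>t\}}.\]
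The right-hand side has mean zero by \eqref{eqA}. So $\tau\le\tau'$ a.s., and we conclude by symmetry.
\end{proof}

\section{Construction of the barrier}

We treat the two problems together, and call them the \emph{first} and the \emph{last} case. Until Section \ref{secjumps}, the process $A$ is assumed to be continuous. We write $V=\Lambda$ in the first case and $V=A$ in the last case. The hypothesis and the conclusions are invariant under increasing changes of scale. We may thus suppose that $X$ takes values in $(0,1)$ and that barriers take values in $[0,1]$.

\subsection{A discrete scheme}

Let $E\in\mathcal A$ and $t>0$. By \eqref{noatom}, the map $x\mapsto\Pb(E,X_t\le x|\F_t)$ has a continuous version. So, for every $\F_t$-measurable $Y$ with $0\le Y\le\Pb(E|\F_t)$, there is an $\F_t$-measurable $\beta\in[0,1]$ such that $\Pb(E,X_t\le\beta|\F_t)=Y$.

Fix $n$ and put $t_k=k/n$. We define a process $b^n$ which vanishes outside $\{t_k,k\ge1\}$, each $b^n_{t_k}$ being $\F_{t_k}$-measurable. We say that there is a contact at $t$ if $X_t\le b^n_t$.

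In the first case we proceed forwards. Let $p_k=(\Lambda_{t_k}-\Lambda_{t_{k-1}})\wedge1$ and let $E_k$ be the event that there is no contact before $t_k$. We choose $b^n_{t_k}$ so that
\[\Pb(E_k,\,X_{t_k}\le b^n_{t_k}|\F_{t_k})=p_k\,\Pb(E_k|\F_{t_k}).\]
Let $\tau^n$ be the first contact ($\infty$ if there is none), and let $\nu^n=\sum_kp_k\ind_{\{t_k\le\tau^n\}}\delta_{t_k}$.

In the last case we set $b^n=0$ after time $n$ and proceed backwards from $k=n^2$ to $k=1$. Let $a_k=A_{t_{k+1}}-A_{t_k}$ for $k<n^2$, and $a_{n^2}=A_\infty-A_n$. Let $E_k$ be the event that there is no contact after $t_k$. We choose $b^n_{t_k}$ so that
\[\Pb(E_k,\,X_{t_k}\le b^n_{t_k}|\F_{t_k})=\E[a_k|\F_{t_k}].\]
This is possible because the previous steps give
\[\Pb(E_k|\F_{t_k})=1-\E\Big[\sum_{j>k}a_j\Big|\F_{t_k}\Big]=1-S_{t_k}+\E[a_k|\F_{t_k}].\]
Let $\tau^n$ be the last contact ($0$ if there is none), and let $\nu^n=\sum_ka_k\delta_{t_k}$.

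In both cases,
\begin{equation}\label{disc}
\E[H_{\tau^n}]=\E\Big[\int H\,d\nu^n\Big]\quad\text{for every optional }H\ge0.
\end{equation}
The total masses $|\nu^n|$ are uniformly integrable. Indeed $|\nu^n|\le A_\infty$ in the last case, while in the first case \eqref{disc} gives
\[\E[|\nu^n|^2]\le2\sum_j\E\big[p_j\,\nu^n([t_j,\infty))\big]=2\sum_j\E\big[p_j\ind_{\{t_j\le\tau^n<\infty\}}\big]\le2\,\E[|\nu^n|]\le2.\]
For large $n$, the quantity $\sup_{t\le T}\nu^n([t,t+\delta])$ is at most the modulus of continuity of $V$ on $[0,T+\delta+1]$ at $\delta+1/n$. Therefore
\begin{equation}\label{small}
\varepsilon(T,\delta):=\limsup_n\E\Big[\sup_{t\le T}\nu^n([t,t+\delta])\Big]\longrightarrow0\quad\text{as }\delta\to0.
\end{equation}
Finally, $\nu^n$ is a deterministic function $\nu_n(V,\tau^n)$. If $n_j\to\infty$, $V^j\to V$ locally uniformly and $\tau^j\to\tau$ in $[0,\infty]$, then the distribution functions of the measures $\nu_{n_j}(V^j,\tau^j)$ converge to $V_{t\wedge\tau}$ in the first case and to $V_t$ in the last case. Thus, vaguely,
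\begin{equation}\label{vague}
\nu_{n_j}(V^j,\tau^j)\longrightarrow\ind_{\{t\le\tau\}}dV_t\ \text{ (first case)},\qquad \nu_{n_j}(V^j,\tau^j)\longrightarrow dV_t\ \text{ (last case)}.
\end{equation}

\subsection{Limits of barriers}

Let $\mathcal I$ be the set of open intervals with positive rational endpoints and length at most $1$. We encode $b^n$ by the point $m^n=(\max_Ib^n)_{I\in\mathcal I}$ of the compact metrizable space $[0,1]^{\mathcal I}$. For $m$ in this space and $t>0$, put
\[\ell^m_t=\inf\{m(I):t\in I\},\qquad \beta^m_t=\inf_{r\in\mathbb Q\cap[0,t)}\ \sup\{m(I):\bar I\subset(r,t)\}.\]
The map $(m,t)\mapsto\ell^m_t$ is u.s.c., and $\ell^{m^n}=b^n$. If $m$ is random and each $m(I)$ is known at time $\sup I$ in some filtration, then $\beta^m$ is predictable in that filtration. Indeed it is obtained by countably many operations from the processes $m(I)\ind_{\{t>\sup I\}}$.

The letter $J$ will denote a compact interval with positive rational endpoints, and $m_J$ the family of those $m(I)$ for which $I$ meets $J$. The restriction of $\ell^m$ to $J$ depends only on $m_J$. Let $Q_J$ be the conditional law of $X$ given $\F_{1+\max J}$, a random probability on $C(\R_+,\R)$. Note that $m^n_J$ is $\F_{1+\max J}$-measurable.

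\begin{Lem}\label{regular}
Almost surely, $Q_J\{x:\min_J(x-\ell^m)=0\}=0$ for all $m$ simultaneously.
\end{Lem}

\begin{proof}
The map $(x,m)\mapsto\min_J(x-\ell^m)$ is lower semicontinuous. The pairs $(Q,m)$ for which $Q\{\min_J(x-\ell^m)=0\}>0$ therefore form a Borel set. By the Jankov--von Neumann theorem \cite[18.1 and 21.10]{Ke}, its projection $N$ on the first factor is universally measurable, and the set admits a universally measurable selection $Q\mapsto m(Q)$ on $N$. Put $m(Q)=0$ outside $N$. Apply the crossing hypothesis on $[\min J,1+\max J]$ to the function equal to $\ell^{m(Q_J)}$ on $J$ and to $0$ elsewhere. It gives $\Pb(Q_J\in N)=0$.
\end{proof}

A limit of the $b^n$ is naturally described by $\ell^m$, which need not be predictable. The next lemma shows that $\ell^m$ can be replaced by $\beta^m$.

\begin{Lem}\label{limit}
On some probability space, let $(X^j,m^j,\tau^j)$ have the law of $(X,m^{n_j},\tau^{n_j})$, where $n_j\to\infty$. Suppose that, a.s., $X^j$ converges locally uniformly to a process $X$ and $\tau^j$ converges to a time $\tau\in[0,\infty]$. Put $m=\limsup_jm^j$, coordinatewise, and assume that
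\begin{equation}\label{star}
\min_J(X-\ell^m)\ne0\quad\text{a.s., for every }J.
\end{equation}
Then $(X,\beta^m,\tau)$ satisfies the pathwise conditions of Definition \ref{defpass} for a first, respectively last, passage time. Moreover $\beta^m_t=\limsup_{s\to t,\,s<t}\ell^m_s\le\ell^m_t$, and $X>\ell^m$ on $(0,\tau)$, respectively on $(\tau,\infty)$.
\end{Lem}

\begin{proof}
Write $b^j=\ell^{m^j}$, $\ell=\ell^m$ and $b=\beta^m$. The definitions give two properties, for each $t>0$:
\begin{itemize}
\item[(a)] if $s_j\to t$ along a subsequence, then $\limsup b^j_{s_j}\le\ell_t$ along it;
\item[(b)] there are a subsequence and times $s_j\to t$ such that $b^j_{s_j}\to\ell_t$ along it.
\end{itemize}
For (b), one takes points where $b^j$ is maximal in intervals shrinking to $t$. By (a), $m(I)\le\max_{\bar I}\ell$. Hence $\sup\{m(I):\bar I\subset(r,t)\}=\sup_{(r,t)}\ell$, which proves the formula for $b$.

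By Fatou's lemma and \eqref{disc}, $\Pb(\tau=0)\le\varepsilon(0,\delta)$ in the first case and $\Pb(\tau=\infty)\le\E[A_\infty-A_T]$ in the last case. As $\delta$ and $T$ are arbitrary, these probabilities vanish.

Let $U$ be the interval $(0,\tau)$ in the first case and $(\tau,\infty)$ in the last case. If $t\in U$ and $s_j$ is as in (b), then $X^j_{s_j}>b^j_{s_j}$ eventually. So $X\ge\ell$ on $U$. By \eqref{star}, the inequality is strict on every $J\subset U$, hence on $U$.

It remains to show that $\{0<\tau<\infty,\ X_\tau>b_\tau\}$ is negligible. This event is covered by the countably many events
\[D=\Big\{r<\tau<T,\ \sup_{[r,\tau)}\ell<x<X_\tau\Big\},\qquad r,T,x\text{ positive rationals}.\]
Let $R^j=\inf\{t\ge r:b^j_t>x\}$. On $D$ we eventually have $b^j_{\tau^j}\ge X^j_{\tau^j}>x$, so that $R^j\le\tau^j$. By (a), any cluster point $R\in[r,\tau]$ of $(R^j)$ satisfies $\ell_R\ge x$, which forces $R=\tau$. Hence, for each $\delta>0$,
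\[\Pb(D)\le\liminf_j\Pb(R^j\le\tau^j\le R^j+\delta,\ R^j\le T).\]
The probabilities on the right can be computed on the original space, where $R^j$ is a stopping time. By \eqref{disc}, $\Pb(D)\le\varepsilon(T,\delta)$, and \eqref{small} gives $\Pb(D)=0$.
\end{proof}

\subsection{Convergence of the scheme}

\begin{Pro}\label{conv}
The times $\tau^n$ converge in probability in $[0,\infty]$. Their limit is a first passage time satisfying \eqref{eqL}, respectively a last passage time satisfying \eqref{eqA}.
\end{Pro}

\begin{proof}
1) Let $n_j$ and $n'_j$ tend to infinity, and consider the random elements
\[\big(X,\ V,\ (Q_J)_J,\ m^{n_j},\ \tau^{n_j},\ m^{n'_j},\ \tau^{n'_j}\big)\]
of a Polish space. Their laws are tight, since the first three components are fixed and the others lie in compact sets. By Skorokhod's theorem, along a subsequence, copies of them on another space converge a.s.\ to a limit $(\hat X,\hat V,(\hat Q_J)_J,\hat m,\hat\tau,\hat m',\hat\tau')$. We claim that $\hat\tau=\hat\tau'$.

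For bounded continuous $\varphi$ and $\psi$, we have
\[\E\big[\varphi(X)\,\psi(Q_J,m^n_J)\big]=\E\big[Q_J(\varphi)\,\psi(Q_J,m^n_J)\big].\]
This identity passes to the limit. So $\hat Q_J$ is the conditional law of $\hat X$ given $(\hat Q_J,\hat m_J)$. As $\hat Q_J$ has the law of $Q_J$, Lemma \ref{regular} gives \eqref{star} for $(\hat X,\hat m)$. The same holds for $\hat m'$. Lemma \ref{limit} therefore applies to $\hat\tau$ and to $\hat\tau'$.

Let $\hat\F_r$ be generated by the $\hat V_u$ with $u\le r$ and by the $\hat m(I)$ and $\hat m'(I)$ with $\sup I\le r$. Both $\beta^{\hat m}$ and $\beta^{\hat m'}$ are predictable in this filtration. Take $H_t=\psi\,g(t)$, where $\psi\ge0$ is a bounded continuous function of finitely many generators of $\hat\F_r$, and $g\ge0$ is continuous with compact support in $(r,\infty)$. The corresponding processes on the original space are $\ff$-optional, so \eqref{disc} holds for them. By \eqref{vague} and uniform integrability, we may pass to the limit. A monotone class argument then shows that $\hat\tau$ and $\hat\tau'$ both satisfy \eqref{eqL}, respectively \eqref{eqA}, in the filtration $(\hat\F_r)$ and with the same process $\hat V$. The claim follows from Proposition \ref{unique}.

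Thus any two sequences $n_j,n'_j$ have a common subsequence along which the distance between $\tau^{n_j}$ and $\tau^{n'_j}$ in $[0,\infty]$ tends to $0$ in probability. The sequence $(\tau^n)$ is therefore Cauchy in probability. Let $\tau$ be its limit.

2) On the original space, choose a deterministic subsequence with $\tau^{n_j}\to\tau$ a.s., and put $m=\limsup_jm^{n_j}$. Each $m(I)$ is $\F_{\sup I}$-measurable. Hence $b=\beta^m$ is $\ff$-predictable, and \eqref{star} follows from the crossing hypothesis. By Lemma \ref{limit}, $\tau$ is the first, respectively last, passage time of $X$ at $b$. Passing to the limit in \eqref{disc} with $H_t=\ind_Fg(t)$, where $F\in\F_r$ and $g$ is as above, we obtain \eqref{eqL}, respectively \eqref{eqA}.
\end{proof}

In the first case, $X>\ell^m$ on $(0,\tau)$ implies $X_\tau\ge b_\tau$ on $\{\tau<\infty\}$, so that $X_\tau=b_\tau$ there. By \eqref{noatom}, $\tau$ avoids the $\ff$-stopping times. Theorem \ref{first} is now proved, and so is Theorem \ref{last} for continuous $A$.

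\subsection{Survival processes with predictable jumps}\label{secjumps}

\begin{proof}[End of the proof of Theorem \ref{last}]
We stretch each jump of $A$ into an interval. Put $C_t=t+A_t$ and $\gamma_u=\inf\{t:C_t\ge u\}$. The map $\gamma$ is increasing and $1$-Lipschitz, and $\gamma_u=t$ exactly when $u\in[C_{t-},C_t]$. For $u>0$, $\gamma_u$ is a predictable time with values in $(0,u]$. Define
\[\wt\F_u=\bigcap_{v>u}\F_{\gamma_v-}\subset\F_u,\qquad\wt A_u=u-\gamma_u,\qquad\wt X_u=X_{\gamma_u}.\]
The process $\wt A$ is continuous, increasing and adapted to $\wt\ff=(\wt\F_u)$, and the image of $d\wt A$ under $\gamma$ is $dA$. Since $\wt A_v\ge A_{\gamma_v-}$, we have $\E[\wt A_\infty-\wt A_v|\F_{\gamma_v-}]\le S_{\gamma_v-}\le1$. Thus $\E[\wt A_\infty-\wt A_u|\wt\F_u]$ is a survival process for $\wt\ff$.

The pair $(\wt X,\wt\ff)$ satisfies the crossing hypothesis. Indeed, given $\wt f$ on $[s,t]$, put $f_r=\max\{\wt f_u:u\in[s,t],\gamma_u=r\}$, with $\max\emptyset=-\infty$. This function is u.s.c.\ and its suprema over intervals are $\F_t$-measurable, so it is jointly measurable. For each $\delta\in(0,t)$, on $\{\gamma_s\ge\delta\}$ we have $\min_{[s,t]}(\wt X-\wt f)=\min_{[\delta,t]}(X-f)$.

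Proposition \ref{conv} and Lemma \ref{limit} give a last passage time $\wt\tau$ at a barrier $\wt b$, and a u.s.c.\ process $\wt\ell\ge\wt b$ such that $\wt X>\wt\ell$ after $\wt\tau$. Put $\tau=\gamma_{\wt\tau}$. If $H$ is $\ff$-predictable, then $H_\gamma$ is $\wt\ff$-predictable. So $\tau$ satisfies \eqref{eqA}. Now let
\[b_t=\operatorname*{ess\,sup}_{a\in[0,1]}\ \wt b_{\,C_{t-}+a\Delta C_t},\]
the essential supremum being taken for the Lebesgue measure. The $\wt\ff$-predictable $\sigma$-field is contained in the one generated by the sets $F\times[v,\infty)$ with $F\in\F_{\gamma_v-}$. For such a set, the function
\[\ind_F\ind_{\{C_{t-}+a\Delta C_t\ge v\}}=\ind_F\ind_{\{t\ge\gamma_v\}}\ind_{\{C_{t-}+a\Delta C_t\ge v\}}\]
is measurable for the product of the $\ff$-predictable $\sigma$-field and $\mathcal B([0,1])$. By Fubini's theorem, $b$ is $\ff$-predictable.

The $\wt\ff$-predictable set $\{u:\wt b_u>b_{\gamma_u}\}$ has Lebesgue-null sections, so $d\wt A$ does not charge it. Hence $X_\tau\le\wt b_{\wt\tau}\le b_\tau$ a.s.\ on $\{\tau>0\}$. If $t>\tau$, the interval $[C_{t-},C_t]$ lies strictly after $\wt\tau$, and $X_t>\max_{[C_{t-},C_t]}\wt\ell\ge b_t$. So $\tau$ is the last passage time of $X$ at $b$.
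\end{proof}

\section{What can happen after the default}

\subsection{Density processes with a given intensity}\label{secdens}

Let $\eta$ be a non-atomic $\sigma$-finite measure on $\R_+$. The \emph{density hypothesis} of \cite{EJJ} asks that $\Pb(\tau\in d\theta|\F_t)=\alpha_t(\theta)\eta(d\theta)$ for each $t$. The next result provides such a density, with any prescribed intensity, in each of the filtering models \eqref{filter}.

\begin{Pro}
Let $X$ be as in case 3) of Proposition \ref{examples}. Let $\Lambda_t=\int_0^t\lambda_s\eta(ds)$ be a cumulative intensity with $\Lambda_\infty=\infty$. Then the time $\tau$ of Theorem \ref{first} is finite and satisfies the density hypothesis.
\end{Pro}

\begin{proof}
The time is finite because $\E[\Lambda_\tau]\le1$. Subtracting $Y$ from $X$ and $b$, we may take $Y=0$. Let $\mu$ be the law of $B$, and let $q_t(\omega,x)$ be the density with respect to $\mu$ of the law of $(X_u)_{u\le t}$ given $\F_t$. Put
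\[\vartheta(\omega,x)=\inf\{t>0:x_t\le b_t(\omega)\},\qquad D_t(\omega)=\mu\{x:0<\vartheta(\omega,x)\le t\}.\]
The process $D$ is adapted, increasing and right-continuous. The Lebesgue decomposition on the optional $\sigma$-field gives an optional set $N$, null for $\Pb\otimes\eta$, such that $\ind_{N^c}dD\ll\eta$ a.s.

An optional process differs from a predictable one only on countably many graphs of stopping times, and $\tau$ avoids these. So \eqref{eqL} holds for optional $H$, and $\Pb(\tau\in N)=0$. Since $\tau=\vartheta(\cdot,X)$, it follows that, for Borel sets $\Gamma\subset(0,t)$,
\[\Pb(\tau\in\Gamma|\F_t)(\omega)=\int q_t(\omega,x)\,\ind_{\{\vartheta(\omega,x)\in\Gamma\setminus N(\omega)\}}\,\mu(dx).\]
As a measure in $\Gamma$, the right-hand side is absolutely continuous with respect to $\ind_{N^c}dD$, hence to $\eta$. On $[t,\infty)$, \eqref{eqL} gives the density $\E[\lambda_\theta\ind_{\{\tau\ge\theta\}}|\F_t]$.
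\end{proof}

\subsection{The range of prices}

We regard $\Pb$ as a pricing measure with zero interest rate. The times $\sigma$ below may be defined on extensions of the probability space. They are constrained only through their survival process or their intensity. For bounds in which only the unconditional law of the default time is fixed, see \cite{GY}.

Let $\xi$ be an integrable variable whose law given $\F_t$ is non-atomic for each $t$. Given a survival process $S$, let $\tau^\xi$ and $b$ be the last passage time and a barrier provided by Theorem \ref{last} for $X\equiv\xi$. Put $b^*_t=\sup_{s>t}b_s$. Each variable $\sup_{t<s\le n}b_s$ is $\F_n$-measurable, hence a.s.\ different from $\xi$. Therefore
\begin{equation}\label{bstar}
\{\tau^\xi>t\}=\{\xi<b^*_t\}\quad\text{a.s.}
\end{equation}

\begin{Lem}\label{compare}
Fix $u\ge0$. For $x\in\R$, let $R_x$ be the d\'ebut of the predictable set $\Gamma_x=\{t>u:b_t\ge x\}$, and let $K_x$ be the predictable set $\Gamma_x\cup\{t>R_x\}$. Let $D$ be an event such that
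\[\Pb(D)=\Pb(\tau^\xi>u),\qquad\Pb(D,\,R_x<\infty)\ge\Pb(\tau^\xi\in K_x)\quad\text{for all }x.\]
Then $\E[\xi\ind_D]\ge\E[\xi\ind_{\{\tau^\xi>u\}}]$.
\end{Lem}

\begin{proof}
Write $\tau=\tau^\xi$. If $\xi\le x$, every point $s$ of $\Gamma_x$ satisfies $\xi\le b_s$, hence $s\le\tau$. So, on $\{\xi\le x\}$, we have $\tau\in K_x$ if and only if $R_x<\infty$. Moreover, if $\tau>u$ and $\tau\notin K_x$, then $\xi\le b_\tau<x$. Thus
\[\Pb(\tau>u,\,\xi\le x)=\Pb(\tau>u,\,\tau\notin K_x)+\Pb(R_x<\infty,\,\xi\le x).\]
By assumption, the first term on the right is at least $\Pb(D,R_x=\infty)$. Hence $\Pb(\tau>u,\xi\le x)\ge\Pb(D,\xi\le x)$ for all $x$. The events $D$ and $\{\tau>u\}$ have the same probability, and the result follows by integration in $x$.
\end{proof}

Consider first a claim which pays $\xi$ if the default has occurred by time $u$.

\begin{Thm}\label{boundS}
For every time $\sigma$ with survival process $S$ and every $u\ge0$,
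\[\E[\xi\ind_{\{\tau^{-\xi}\le u\}}]\le\E[\xi\ind_{\{\sigma\le u\}}]\le\E[\xi\ind_{\{\tau^{\xi}\le u\}}]=\E[\xi\ind_{\{\xi\ge b^*_u\}}].\]
Thus the same two models give the extreme prices for all $u$.
\end{Thm}

\begin{proof}
By \eqref{eqA}, $\Pb(\tau^\xi\in K_x)=\Pb(\sigma\in K_x)\le\Pb(\sigma>u,R_x<\infty)$. So Lemma \ref{compare} applies to $D=\{\sigma>u\}$ and gives the upper bound. For the lower bound, replace $\xi$ by $-\xi$.
\end{proof}

We now suppose that only the intensity is known, and consider a claim $\zeta$ paid at time $T$ in case of survival. Under immersion its price is $\E[\zeta e^{-\Lambda_T}]$. As stressed in \cite{EJJ}, the intensity does not determine the price in general. The next theorem gives the exact range.

\begin{Thm}\label{boundL}
Let $\Lambda$ be a cumulative intensity with $\E[e^{\Lambda_T}]<\infty$ and $\Lambda_\infty=\infty$. Let $\zeta$ be integrable and $\F_T$-measurable, and assume that $\xi=\zeta e^{-\Lambda_T}$ has a non-atomic law given $\F_t$ for each $t<T$. Then there is a barrier $b$ on $(0,T)$ such that $b^*_t=\sup_{t<s<T}b_s$ satisfies
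\begin{equation}\label{backward}
\E\big[e^{\Lambda_T-\Lambda_t}\ind_{\{\xi\ge b^*_t\}}\big|\F_t\big]=1,\qquad0\le t<T,
\end{equation}
and such that
\[\max_\sigma\ \E[\zeta\ind_{\{\sigma>T\}}]=\E[\zeta\ind_{\{\xi\ge b^*_0\}}].\]
The maximum is over all times $\sigma$ with cumulative intensity $\Lambda$. The minimum is obtained by applying the result to $-\zeta$, and every value in between is attained.
\end{Thm}

\begin{proof}
Let $\wt\Pb$ be the probability with density proportional to $e^{\Lambda_T}$. Put $N_t=\E[e^{\Lambda_T}|\F_t]$ and
\[\wt S_t=1-e^{\Lambda_t}/N_t=\wt\E[1-e^{\Lambda_t-\Lambda_T}|\F_t],\qquad t<T.\]
After a deterministic change of time from $[0,T)$ to $[0,\infty)$, this is a survival process under $\wt\Pb$. Its increasing part is continuous, being the dual predictable projection of the continuous process $e^{\Lambda_t-\Lambda_T}-e^{-\Lambda_T}$. Let $\rho<T$ and $b$ be the last passage time of $\xi$ and a barrier given by Theorem \ref{last}. By \eqref{bstar} and Bayes' formula, the identity $\wt\Pb(\rho\le t|\F_t)=e^{\Lambda_t}/N_t$ is exactly \eqref{backward}.

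Let $\sigma$ have cumulative intensity $\Lambda$. Applying \eqref{eqL} to $H_s=\ind_Fe^{\Lambda_s}\ind_{\{t<s\le T\}}$ with $F\in\F_t$, we find
\[\E[e^{\Lambda_T}\ind_{\{\sigma>T\}}|\F_t]=e^{\Lambda_t}\Pb(\sigma>t|\F_t).\]
Hence $\wt\Pb(\sigma\le T|\F_t)\ge\wt S_t$ for $t<T$, with equality at $t=0$. By right-continuity, the inequality holds at stopping times. In the notation of Lemma \ref{compare} with $u=0$, the continuity of the increasing part of $\wt S$ gives
\[\wt\Pb(\rho\in K_x)=\wt\E[\wt S_{R_x}\ind_{\{R_x<T\}}]\le\wt\Pb(\sigma\le T,\,R_x<T).\]
The lemma applies to $D=\{\sigma\le T\}$ and yields $\wt\E[\xi\ind_{\{\sigma>T\}}]\le\wt\E[\xi\ind_{\{\rho=0\}}]$. This is the upper bound.

To attain it, put $S_t=e^{-\Lambda_t}\E[e^{\Lambda_T}\ind_{\{\rho=0\}}|\F_t]$ for $t\geq0$. By \eqref{backward}, $S_0=1$ and $S\le1$. So $S$ is a survival process, with $dA=S\,d\Lambda$. Theorem \ref{last}, applied to an independent uniform variable, gives a time $\sigma$ with survival process $S$. For this time \eqref{eqA} reduces to \eqref{eqL}, and $\E[\zeta\ind_{\{\sigma>T\}}]=\E[\zeta S_T]=\E[\zeta\ind_{\{\rho=0\}}]$. Intermediate values are obtained by choosing between the two extremal times with an independent coin.
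\end{proof}

\noindent\textbf{Example.} Let $\ff$ be generated by a real Brownian motion $W$. Let $\Lambda_t=\lambda t$ with $\lambda>0$, and let $\zeta=g(W_T)$ be integrable, with $g$ continuous and strictly increasing. Consider the Brownian motion $B_r=W_T-W_{T-r}$, continued independently after $T$. Let $c$ be a deterministic barrier at which $B$ has a first passage time $\vartheta$ with exponential law of rate $\lambda$. Then $(T-\vartheta)^+$ is the last passage time of $W_T$ at $W_t+c(T-t)$, and its survival process is $\wt S$. By uniqueness it equals $\rho$. So the largest price compatible with the constant intensity $\lambda$ is $\E[g(B_T)\ind_{\{\vartheta>T\}}]$, while the price under immersion is $\E[g(B_T)]\,\Pb(\vartheta>T)$.

\subsection{The semimartingale property}

Let $\ff$ be generated by a Brownian motion $W$ of finite dimension. The variable $\xi=\int_0^\infty e^{-t}dW^1_t$ has non-atomic conditional laws. By Theorem \ref{last}, \emph{every survival process is that of an $\F_\infty$-measurable time}, so the Wiener space never has to be extended.

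Barlow \cite{Ba} and Jeulin and Yor \cite{JY} proved that every $\ff$-martingale is a $\GG$-semimartingale when $\tau$ is honest, that is, when $\tau$ is the end of an optional set. For continuous $S$, this is the only case in which the conclusion follows from the survival process. The link between honest times and condition 1) below goes back to Az\'ema \cite{Az}. It is also classical that a random time may encode the future of $W$; the point is to achieve this with $S$ prescribed.

\begin{Thm}\label{honest}
Let $S$ be a continuous survival process with $S_0=1$ in the Brownian filtration. The following are equivalent:\\
1) $dA$ is carried by $\{S=1\}$;\\
2) every time with survival process $S$ equals the honest time $g=\sup\{t:S_t=1\}$;\\
3) for every time with survival process $S$, all $\ff$-martingales are $\GG$-semimartingales.\\
If they fail, there are an $\F_\infty$-measurable time $\tau$ with survival process $S$, a number $T$ and an event $\Gamma\in\G_T$ of positive probability such that $\ind_\Gamma W_t$ is $\G_T$-measurable for every $t$.
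\end{Thm}

\begin{proof}
Assume 1) and let $\sigma$ have survival process $S$. By \eqref{eqA}, $S_\sigma=1$, so $\sigma\le g$. For rational $r$, the stopping time $R=\inf\{t\ge r:S_t=1\}$ satisfies $\Pb(\sigma\le R<\infty)=\E[(1-S_R)\ind_{\{R<\infty\}}]=0$. So $\sigma\ge g$, and 2) holds. The implication from 2) to 3) is the theorem just quoted.

Suppose that 1) fails. Then there are positive rationals $r<T$ and $\delta$ such that the stopping time $R=T\wedge\inf\{t\ge r:S_t\ge1-\delta\}$ satisfies $\Pb(A_R>A_r)>0$. Let $\sigma$ be an $\F_\infty$-measurable time with survival process $S$. We redraw $\sigma$ on $\{\sigma\le R\}$, using a multiplicative kernel as in \cite{JS,LR}. For $t\ge r$, put
\[\Phi_t=\int_r^{t\wedge R}\frac{dA_s}{1-S_s}.\]
By It\^o's formula, $(1-S_{t\wedge R})e^{-\Phi_t}$ is a bounded martingale on $[r,\infty)$. Let $\kappa_r$ be the conditional law of $\sigma$ given $\F_r$ and $\{\sigma\le r\}$, with $\kappa_r=\delta_r$ if $S_r=1$. Define an $\F_R$-measurable probability on $(0,R]$ by
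\[\kappa(du)=e^{-\Phi_R}\big(\kappa_r(du)+\ind_{\{r<u\le R\}}e^{\Phi_u}d\Phi_u\big).\]
For predictable $H\ge0$, the martingale property gives
\begin{equation}\label{kernel}
\E\Big[(1-S_R)\int H\,d\kappa\Big]=\E\Big[(1-S_r)\int H\,d\kappa_r\Big]+\E\Big[\int_r^RH(1-S)\,d\Phi\Big]=\E\Big[\int_0^RH\,dA\Big].
\end{equation}

Let $U$ be the image of the path $W_{R+\cdot}-W_R$ under an injective Borel map into $\R$. It is non-atomic and independent of $\F_R$. Its conditional distribution function $G$, given $\F_R$ and $\{\sigma\le R\}$, is therefore continuous. Under this conditioning, $G(U)$ is uniform and $U=G^{-1}(G(U))$ a.s. Let $\tau=\sigma$ on $\{\sigma>R\}$, and let $\tau$ be the quantile of order $G(U)$ of $\kappa$ on $\{\sigma\le R\}$. This time is $\F_\infty$-measurable. By \eqref{kernel} it satisfies \eqref{eqA}.

The event $\Gamma=\{r<\tau\le R\}$ belongs to $\G_T$ and has probability $\E[A_R-A_r]>0$. On $\Gamma$ we have $G(U)=e^{\Phi_\tau-\Phi_R}$. Hence $U$, and with it the whole path of $W$, is known at time $T$ on $\Gamma$. In particular the sums $\ind_\Gamma\sum_i|W^1_{s_{i+1}}-W^1_{s_i}|$ over subdivisions of $[T,T+1]$ are integrals of elementary $\GG$-predictable processes bounded by $1$. They are not bounded in probability. So $W^1$ is not a $\GG$-semimartingale, and 3) fails.
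\end{proof}

\begin{Rem}
On $\{g\le t\}$, the time $g$ agrees with an $\F_t$-measurable variable, so it has no conditional density. The conditions of Theorem \ref{honest} thus fail for the survival process of every density model in a Brownian filtration. Each such model shares its survival process and its intensity with a default time after which $W$ is not a semimartingale.
\end{Rem}

\section{Conclusion}

A firm value and an intensity determine one first passage time, and a firm value and a survival process determine one last passage time. Once the barrier may react to public information, the structural approach reproduces every intensity model, whatever the market learns about the firm, as long as the crossing hypothesis holds. Choosing the firm value is a way of supplying the after-default information that the intensity lacks. Theorems \ref{boundS}, \ref{boundL} and \ref{honest} measure how much is at stake in this choice.

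We have treated one default and a continuous firm value, and we have proved uniqueness of the time, not of the barrier. Firm values with jumps, the joint calibration of several interacting names and the path regularity of the barrier are not addressed here.

\begin{thebibliography}{99}
\bibitem{An} S.V. Anulova, On Markov stopping times with a given distribution for a Wiener process, \emph{Theory Probab. Appl.} 25 (1980).
\bibitem{AZ} M. Avellaneda and J. Zhu, Modeling the distance-to-default process of a firm, \emph{Risk} 14 (2001).
\bibitem{Az} J. Az\'ema, Quelques applications de la th\'eorie g\'en\'erale des processus I, \emph{Invent. Math.} 18 (1972).
\bibitem{BE} P. Bank and N. El Karoui, A stochastic representation theorem with applications to optimization and obstacle problems, \emph{Ann. Probab.} 32 (2004).
\bibitem{Ba} M.T. Barlow, Study of a filtration expanded to include an honest time, \emph{Z. Wahrsch. Verw. Gebiete} 44 (1978).
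\bibitem{BEES} M. Beiglb\"ock, M. Eder, C. Elgert and U. Schmock, Geometry of distribution-constrained optimal stopping problems, \emph{Probab. Theory Related Fields} 172 (2018).
\bibitem{CJPY} U. \c{C}etin, R. Jarrow, P. Protter and Y. Yildirim, Modeling credit risk with partial information, \emph{Ann. Appl. Probab.} 14 (2004).
\bibitem{CCCS} X. Chen, L. Cheng, J. Chadam and D. Saunders, Existence and uniqueness of solutions to the inverse boundary crossing problem for diffusions, \emph{Ann. Appl. Probab.} 21 (2011).
\bibitem{DP} M.H.A. Davis and M.R. Pistorius, Explicit solution of an inverse first-passage time problem for L\'evy processes and counterparty credit risk, \emph{Ann. Appl. Probab.} 25 (2015).
\bibitem{DM} C. Dellacherie and P.-A. Meyer, \emph{Probabilit\'es et potentiel}, Chapters I--IV and V--VIII, Hermann, 1975 and 1980.
\bibitem{DL} D. Duffie and D. Lando, Term structures of credit spreads with incomplete accounting information, \emph{Econometrica} 69 (2001).
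\bibitem{EJ} E. Ekstr\"om and S. Janson, The inverse first-passage problem and optimal stopping, \emph{Ann. Appl. Probab.} 26 (2016).
\bibitem{EJJ} N. El Karoui, M. Jeanblanc and Y. Jiao, What happens after a default: the conditional density approach, \emph{Stochastic Process. Appl.} 120 (2010).
\bibitem{EM} N. El Karoui and A. Meziou, Max-plus decomposition of supermartingales and convex order. Application to American options and portfolio insurance, \emph{Ann. Probab.} 36 (2008).
\bibitem{GY} P. Glasserman and L. Yang, Bounding wrong-way risk in CVA calculation, \emph{Math. Finance} 28 (2018).
\bibitem{GK} I. Gy\"ongy and N. Krylov, Existence of strong solutions for It\^o's stochastic equations via approximations, \emph{Probab. Theory Related Fields} 105 (1996).
\bibitem{HW} J. Hull and A. White, Valuing credit default swaps II: modeling default correlations, \emph{J. Derivatives} 8 (2001).
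\bibitem{JP} R. Jarrow and P. Protter, Structural versus reduced form models: a new information based perspective, \emph{J. Investment Management} 2 (2004).
\bibitem{JS} M. Jeanblanc and S. Song, Random times with given survival probability and their $\ff$-martingale decomposition formula, \emph{Stochastic Process. Appl.} 121 (2011).
\bibitem{JY} T. Jeulin and M. Yor, Grossissement d'une filtration et semi-martingales: formules explicites, \emph{S\'eminaire de Probabilit\'es XII}, Lecture Notes in Math. 649, Springer, 1978.
\bibitem{Ke} A.S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.
\bibitem{KS} A. Klump and M. Savov, Conditions for existence and uniqueness of the inverse first-passage time problem applicable for L\'evy processes and diffusions, arXiv:2305.10967.
\bibitem{La} D. Lando, On Cox processes and credit risky securities, \emph{Rev. Derivatives Res.} 2 (1998).
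\bibitem{LR} L. Li and M. Rutkowski, Random times and multiplicative systems, \emph{Stochastic Process. Appl.} 122 (2012).
\bibitem{Lo} R.M. Loynes, Stopping times on Brownian motion: some properties of Root's construction, \emph{Z. Wahrsch. Verw. Gebiete} 16 (1970).
\bibitem{VB} F. Vrins and D. Brigo, Exact calibration of structural models via time-change, arXiv:2609.12666.
\end{thebibliography}

\end{document}
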